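\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mY}{\mathcal{Y}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rowsp}{rowsp}
\DeclareMathOperator{\colsp}{colsp}
\DeclareMathOperator{\Wt}{Wt}
\DeclareMathOperator{\GL}{GL}

\title{The dimension of rank-metric codes with restricted weights}
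\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the largest dimension of a linear code in $\Fq^{m\times n}$, $m\le n$, whose nonzero codewords have rank between $d$ and $D$. We prove that it is at most
$(D-d+1)\max\{n,\,m+\lfloor (D-1)/(q-1)\rfloor\}$.
It follows that the largest dimension is exactly $(D-d+1)n$ whenever $n-m\ge\lfloor (D-1)/(q-1)\rfloor$, and in particular whenever $q>D$. In the remaining cases we determine it up to a factor $1+1/q$. For one-weight codes, this gives the Beasley--Laffey bound over every finite field, unless the matrices are nearly square. We also treat arbitrary sets of weights, and we show that for $q>D>d$ all optimal codes come from MRD codes. The main tool is a sharp bound, valid over every finite field, on the ranks occurring in the systems associated with a code.
\end{abstract}

\maketitle

\section*{Introduction}

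Restricting the weights of a linear code often forces a rigid structure on it. The basic instance is that of one-weight codes. These were classified by Bonisoli \cite{b84} in the Hamming metric, and by Randrianarisoa \cite{r20} for rank-metric codes that are linear over an extension field. Both results can be proved by turning weights into intersections with hyperplanes. Alfarano, Borello and Neri \cite{abn} recently extended this dictionary to matrix rank-metric codes, and used it to give a new proof of the bound of \cite{dgms} on the dimension of a one-weight code. For matrix codes, however, even the largest possible dimension is not known.

This is a special case of the following problem. Let $1\le d\le D\le m\le n$, and denote by $\kappa_q(m,n;d,D)$ the largest dimension of a subspace of $\Fq^{m\times n}$ whose nonzero elements have rank at least $d$ and at most $D$. Adding zero rows to an MRD code in $\Fq^{D\times n}$ shows that
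\begin{equation}\label{eq:lower}
\kappa_q(m,n;d,D)\ge (D-d+1)\,n,
\end{equation}
and one would like to know when equality holds. Three classical theorems address the three boundary cases. For $D=m$, equality is the Singleton bound of Delsarte \cite{d78}. For $d=1$, it is the theorem of Flanders \cite{f62}, extended to all fields by Meshulam \cite{m85}. For $d=D$, it is the bound $k\le n$ on the dimension of a one-weight code. Beasley and Laffey \cite{bl90} stated this bound for $q>d$, their proof turned out to require $n\ge 2d-1$, and Gow \cite{g15} proved it for all finite fields with $q>d$. Gow \cite{g18} also showed that a code with $s$ distinct nonzero weights has dimension at most $sn$, provided that $q>D$ and $D\le\lceil n/2\rceil$, and he left open whether the second hypothesis is needed.

Small fields are the main difficulty. The arguments of Flanders and Gow rest on the fact that, for $q>D$, every codeword maps the kernel of a codeword $A$ of rank $D$ into the image of $A$. This is false for $q\le D$, and over $\F_2$ there are one-weight codes of dimension $n+1$; see \cite{b99,b10,dgms}. For an arbitrary finite field, the general bound available for one-weight codes is $k\le m+n-d$, due to Dumas, Gow, McGuire and Sheekey \cite{dgms}, which can be close to $2n$.

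\medskip

\textbf{Our contribution. }Put $\theta_q(D):=\lfloor (D-1)/(q-1)\rfloor$. Our main result is that, for every prime power $q$,
\begin{equation}\label{eq:main}
\kappa_q(m,n;d,D)\le (D-d+1)\cdot\max\{n,\;m+\theta_q(D)\};
\end{equation}
see Theorem~\ref{thm:main}. Hence equality holds in \eqref{eq:lower} as soon as $n-m\ge\theta_q(D)$. This solves the problem for all shapes when $q>D$, and for all $d$ and $D$ over every finite field when $n\ge m+(m-2)/(q-1)$; see Corollary~\ref{cor:exact}. For one-weight codes it yields the Beasley--Laffey bound whenever $n-m\ge\theta_q(d)$. Gow's theorem is the case $\theta_q(d)=0$, and known binary codes show that the threshold cannot be lowered by one in general; see Example~\ref{ex:binary}.

Theorem~\ref{thm:main} applies to any set of weights. It gives Gow's bound $sn$ whenever $n-m\ge\theta_q(D)+g$, where $g$ is the number of integers between $d$ and $D$ that are not weights. We also classify the optimal codes: if $q>D>d$, then they are precisely the MRD codes in $\Fq^{D\times n}$ completed with zero rows, up to equivalence and transposition; see Theorem~\ref{thm:classification}. For $d=1$ this is the equality case of Flanders' theorem.

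We do not settle the problem for nearly square matrices over small fields, that is, for $n-m<\theta_q(D)$. There we prove that $\kappa_q(m,n;d,D)\le(D-d+1)(n+\lfloor (m-1)/q\rfloor)$, so that \eqref{eq:lower} is always within a factor $1+1/q$ of the truth; see Corollary~\ref{cor:square}. In particular, we do not decide whether a one-weight code of dimension larger than $n$ exists for some $q>2$.

The key step is Theorem~\ref{thm:slices}, a sharp substitute for the kernel--image property that holds over every finite field. Its proof uses the polynomial argument of Jamison \cite{j77} and Brouwer and Schrijver \cite{bs78} for affine blocking sets, in the same spirit as the weight bounds for minimal codes in \cite{abnr}. We combine it with two ideas from earlier work. One is to compare powers of $q$ in a double count, as is done for one-weight codes in \cite{dgms,g15,abn}; we apply it to all higher-order identities at once. The other, from \cite{g18}, is to remove the largest weight by shortening.

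\medskip

\textbf{Outline. }Section~\ref{sec:background} fixes the notation. In Section~\ref{sec:slices} we bound the ranks in the systems associated with a code. In Section~\ref{sec:identities} we turn such rank bounds into dimension bounds by means of Delsarte-type identities. Section~\ref{sec:bounds} contains the main theorem and its consequences. In Section~\ref{sec:optimal} we classify the optimal codes and list some open questions.

\section{Background and notations}\label{sec:background}

Throughout the paper,
$$\boxed{q\text{ is a prime power and }\theta_q(D):=\left\lfloor\frac{D-1}{q-1}\right\rfloor\text{ for }D\ge1.}$$
Note that $\theta_q(D)=0$ if and only if $q>D$. Vectors are rows, and $[N]:=\{1,\ldots,N\}$.

An $[m\times n,k]_q$ \textbf{code} is a $k$-dimensional subspace $\C$ of $\Fq^{m\times n}$. Its \textbf{weight set} is
$$\Wt(\C):=\{\rk(M)\,:\,M\in\C,\ M\neq0\}.$$
We write $[m\times n,k,d]_q$ if $d=\min\Wt(\C)$, and we call $\C$ a \textbf{one-weight code} if $|\Wt(\C)|=1$. Two codes are \textbf{equivalent} if one is obtained from the other by multiplying on the left and on the right by invertible matrices. Codes are not assumed to be nondegenerate, and we assume $m\le n$ only where we say so. We recall the Singleton bound.

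\begin{theorem}[\cite{d78}]\label{thm:singleton}
Let $1\le d\le m\le n$. Every $[m\times n,k,d]_q$ code satisfies $k\le(m-d+1)n$, and there are codes attaining equality. These are called \textbf{MRD codes}.
\end{theorem}

\begin{notation}
Let $\C$ be an $[m\times n,k]_q$ code. For $w\in\Fq^m$ and for a subspace $\mW\subseteq\Fq^m$, we put
$$w\C:=\{wM\,:\,M\in\C\},\qquad \C_w:=\{M\in\C\,:\,wM=0\},\qquad \C_{\mW}:=\bigcap_{w\in\mW}\C_w.$$
For $v\in\Fq^n$, we put $\C v^\top:=\{Mv^\top:M\in\C\}$ and $\C^v:=\{M\in\C:Mv^\top=0\}$. Thus
$$\dim\C_w=k-\dim w\C,\qquad\dim\C^v=k-\dim\C v^\top.$$
Finally, we set
$$\rho(\C):=\max\{\dim w\C\,:\,w\in\Fq^m\}.$$
\end{notation}

\begin{remark}
Let $M_1,\ldots,M_k$ be a basis of $\C$. The $k\times n$ matrices with rows $wM_1,\ldots,wM_k$, for $w\in\Fq^m$, form a slice space of a generator tensor of $\C$. For a row-nondegenerate code, their transposes form the \textbf{row-system} associated with $\C$ in \cite{abn}. The matrix corresponding to $w$ has rank $\dim w\C$. Hence $\rho(\C)$ is the largest rank in the row-system, and similarly $\rho(\C^\top)$ is the largest rank in the column-system.
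\end{remark}

\begin{definition}
Let $L$ be a nonempty finite set of positive integers. Its \textbf{number of gaps} is
$$g(L):=\max L-\min L+1-|L|.$$
In particular, $g(L)=0$ if and only if $L$ consists of consecutive integers.
\end{definition}

We will use the following standard fact.

\begin{lemma}\label{lem:sum}
Let $j\ge1$ and let $F\in\Fq[t_1,\ldots,t_j]$ have degree less than $j(q-1)$. Then $\sum_{t\in\Fq^j}F(t)=0$.
\end{lemma}

\begin{proof}
In each monomial of $F$, some variable has exponent $a<q-1$. For such $a$ we have $\sum_{x\in\Fq}x^a=0$, with the convention $0^0=1$.
\end{proof}

\section{Ranks in the associated systems}\label{sec:slices}

Let $A$ be a codeword of largest rank $D$, and let $wA=0$. For $q>D$, the kernel--image property says that $w\C\subseteq\rowsp(A)$; see \cite{f62} or \cite[Lemma~1]{g15}. In this section we determine how far this inclusion can fail over a small field.

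\begin{theorem}\label{thm:slices}
Let $\C\subseteq\Fq^{m\times n}$ be a code whose codewords have rank at most $D$, where $D\ge1$. Let $A\in\C$ have rank $D$, and let $w\in\Fq^m$ satisfy $wA=0$. Then
\begin{equation}\label{eq:slices}
\boxed{\dim\bigl(w\C+\rowsp(A)\bigr)\le D+\theta_q(D).}
\end{equation}
\end{theorem}

\begin{proof}
Write the left-hand side as $D+j$. We may assume that $j\ge1$, and we have to show that $j(q-1)\le D-1$.

Choose $x_1,\ldots,x_D\in\Fq^m$ and $B_1,\ldots,B_j\in\C$ such that
$$x_1A,\ \ldots,\ x_DA,\ wB_1,\ \ldots,\ wB_j$$
are linearly independent, and complete these vectors to a basis of $\Fq^n$. Let $\pi:\Fq^n\to\Fq^D$ send a vector to its first $D$ coordinates in this basis. For $M\in\C$, let $R(M)$ be the $D\times D$ matrix with rows $\pi(x_1M),\ldots,\pi(x_DM)$. The map $R$ is linear, and $R(A)=I_D$.

Let $t_0\in\Fq$, let $t=(t_1,\ldots,t_j)\in\Fq^j$ be nonzero, and consider the codeword $M=t_0A+\sum_it_iB_i$. The vector $wM=\sum_it_i\,wB_i$ is a nonzero element of $\rowsp(M)\cap\ker\pi$. Since $\rk(M)\le D$, the space $\pi(\rowsp(M))$ has dimension at most $D-1$. It contains the rows of $R(M)$, so that
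\begin{equation}\label{eq:vanish}
\det\Bigl(t_0I_D+\sum_{i=1}^jt_iR(B_i)\Bigr)=0\qquad\text{for all }t_0\in\Fq\text{ and }t\in\Fq^j\setminus\{0\}.
\end{equation}

Now consider the polynomial
$$F(t_1,\ldots,t_j):=\det\Bigl(I_D+\sum_{i=1}^jt_iR(B_i)\Bigr)-\det\Bigl(\sum_{i=1}^jt_iR(B_i)\Bigr).$$
The second determinant is the homogeneous part of degree $D$ of the first one. Hence $\deg F\le D-1$. Moreover $F(0)=1$, while $F(t)=0$ for every nonzero $t\in\Fq^j$, by \eqref{eq:vanish} with $t_0=1$ and $t_0=0$. Therefore $\sum_{t\in\Fq^j}F(t)=1$, and Lemma~\ref{lem:sum} gives $D-1\ge j(q-1)$.
\end{proof}

The following example shows that, for every $q$, the term $\theta_q(D)$ in \eqref{eq:slices} cannot be improved.

\begin{example}
Let $j\ge1$ and $D=j(q-1)+1$, so that $\theta_q(D)=j$. For $t_0\in\Fq$ and $t\in\Fq^j$, let $\Delta(t_0,t)$ be the $D\times D$ diagonal matrix whose diagonal entries are $t_0$ and the elements $t_0-\lambda t_i$, for $i\in[j]$ and $\lambda\in\Fq^*$. Let $\C$ consist of the $(D+1)\times(D+j)$ matrices
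$$\begin{pmatrix}\Delta(t_0,t)&0\\ x&t\end{pmatrix},\qquad t_0\in\Fq,\ t\in\Fq^j,\ x\in\Fq^D.$$
If $t=0$, there are at most $D$ nonzero columns. If $t\ne0$, then $\Delta(t_0,t)$ is singular. Thus all codewords have rank at most $D$. The codeword with $t_0=1$, $t=0$ and $x=0$ has rank $D$ and is annihilated by the last standard basis vector $w$, whereas $\dim w\C=D+j$.
\end{example}

\section{Delsarte-type identities and divisibility}\label{sec:identities}

In this section we show that a code with few weights cannot be large if the ranks in its row-system are small. We start from the binomial moments of the rank distribution, which go back to \cite{d78}. They are a form of the higher-order identities of \cite{abn}, with the roles of the code and of its system exchanged.

\begin{lemma}\label{lem:moments}
Let $\C$ be an $[m\times n,k]_q$ code and let $0\le j\le m$. Then
$$\sum_{M\in\C}\ \prod_{i=0}^{j-1}\bigl(q^{m-\rk(M)}-q^i\bigr)=|\GL_j(\Fq)|\sum_{\substack{\mW\subseteq\Fq^m\\ \dim\mW=j}}|\C_{\mW}|.$$
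\end{lemma}

\begin{proof}
Both sides count the tuples $(M,w_1,\ldots,w_j)$ such that $M\in\C$, the vectors $w_1,\ldots,w_j\in\Fq^m$ are linearly independent, and $w_iM=0$ for all $i$.
\end{proof}

\begin{proposition}\label{prop:divisibility}
Let $L\subseteq[\min\{m,n\}]$ be nonempty, and put $s=|L|$, $D=\max L$ and $g=g(L)$. Let $\C$ be an $[m\times n,k]_q$ code with $\Wt(\C)\subseteq L$, and let $R$ be an integer with $R\ge\max\{D,\rho(\C)\}$. Then
\begin{equation}\label{eq:divisibility}
k\le s(m+R-D)+(s-1)g.
\end{equation}
Moreover, if $g=0$ and equality holds, then there is an $s$-dimensional subspace $\mW\subseteq\Fq^m$ with $\dim\C_{\mW}=k-sR$.
\end{proposition}

\begin{proof}
Let $\nu$ be the valuation on $\mathbb{Z}$ at the characteristic of $\Fq$, normalized by $\nu(q)=1$. Consider the polynomial
$$P(z):=\prod_{\ell\in L}\bigl(z-q^{m-\ell}\bigr)\in\mathbb{Z}[z].$$
It vanishes at $q^{m-\rk(M)}$ for every nonzero $M\in\C$. Hence
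$$\sum_{M\in\C}P\bigl(q^{m-\rk(M)}\bigr)=P(q^m)=\prod_{\ell\in L}q^{m-\ell}(q^\ell-1),$$
and this integer has valuation exactly $\sigma:=\sum_{\ell\in L}(m-\ell)$.

The polynomials $\prod_{i=0}^{j-1}(z-q^i)$, for $j\ge0$, are monic of degree $j$, and so they form a basis of $\mathbb{Z}[z]$. Thus $P(z)=\sum_{j=0}^sa_j\prod_{i=0}^{j-1}(z-q^i)$ with $a_j\in\mathbb{Z}$ and $a_s=1$. Since $s\le D\le m$, Lemma~\ref{lem:moments} gives
\begin{equation}\label{eq:expansion}
P(q^m)=\sum_{j=0}^sa_jN_j,\qquad\text{where}\quad N_j:=|\GL_j(\Fq)|\sum_{\dim\mW=j}|\C_{\mW}|.
\end{equation}
If $\mW$ has basis $w_1,\ldots,w_j$, then $\C_{\mW}$ is the intersection of the $j$ subcodes $\C_{w_i}$, each of codimension at most $R$. Hence $\nu(|\C_{\mW}|)=\dim\C_{\mW}\ge k-jR$. Since $\nu(|\GL_j(\Fq)|)=\binom j2$, we obtain
$$\nu(N_j)\ge e_j:=\binom j2+k-jR.$$
For $j<s$ we have $e_j-e_{j+1}=R-j>0$, because $R\ge D\ge s$. Therefore $e_0>e_1>\cdots>e_s$, and \eqref{eq:expansion} implies $\sigma\ge e_s$.

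Write $L=\{\ell_1<\cdots<\ell_s\}$. The inequality $\sigma\ge e_s$ reads
$$k\le s(m+R-D)+\sum_{i=1}^s\bigl(D-\ell_i-(s-i)\bigr).$$
The $i$-th summand is the number of integers between $\ell_i$ and $D$ that do not belong to $L$. It is at most $g$, and it is zero for $i=s$. This proves \eqref{eq:divisibility}.

Finally, suppose that $g=0$ and that equality holds, so that $\sigma=e_s$. If $\dim\C_{\mW}>k-sR$ for every $s$-dimensional $\mW$, then all terms on the right-hand side of \eqref{eq:expansion} have valuation larger than $\sigma$. This is a contradiction.
\end{proof}

Since $\rho(\C)\le n$, we may always take $R=n$. This gives
\begin{equation}\label{eq:dgms}
k\le s(m+n-D)+(s-1)g,
\end{equation}
which for $s=1$ is the bound of \cite{dgms}.

\section{Bounds on the dimension}\label{sec:bounds}

We now combine the two previous sections. Either the largest weight can be removed by shortening, or Theorem~\ref{thm:slices} applies to the whole row-system.

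\begin{theorem}\label{thm:main}
Let $L\subseteq[\min\{m,n\}]$ be nonempty, and put $s=|L|$, $D=\max L$ and $g=g(L)$. Every $[m\times n,k]_q$ code $\C$ with $\Wt(\C)\subseteq L$ satisfies
$$\boxed{k\le s\cdot\max\{n,\ m+\theta_q(D)+g\}.}$$
\end{theorem}

\begin{proof}
Put $N:=\max\{n,\,m+\theta_q(D)+g\}$. We argue by induction on $s$, and we distinguish two cases.

Suppose first that, for some $w\in\Fq^m$, the subcode $\C_w$ contains no codeword of rank $D$. Then $\Wt(\C_w)\subseteq L':=L\setminus\{D\}$. If $s=1$, then $\C_w=\{0\}$. If $s>1$, then $\theta_q(\max L')\le\theta_q(D)$ and $g(L')\le g$, so that the induction hypothesis applies to $\C_w$. In both cases $\dim\C_w\le(s-1)N$, and hence
$$k=\dim\C_w+\dim w\C\le(s-1)N+n\le sN.$$

Suppose now that every $w\in\Fq^m$ annihilates some codeword of rank $D$. By Theorem~\ref{thm:slices}, we have $\rho(\C)\le D+\theta_q(D)$. Proposition~\ref{prop:divisibility} with $R=D+\theta_q(D)$ gives
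\[
k\le s\bigl(m+\theta_q(D)\bigr)+(s-1)g\le sN.\qedhere
\]
\end{proof}

In particular, a code with $s$ distinct nonzero weights has dimension at most $sn$ whenever $n-m\ge\theta_q(D)+g$.

\subsection{Prescribed minimum and maximum rank}

Taking $L=\{d,\ldots,D\}$ in Theorem~\ref{thm:main} gives \eqref{eq:main}. This determines $\kappa_q(m,n;d,D)$ for a wide range of parameters.

\begin{corollary}\label{cor:exact}
Let $1\le d\le D\le m\le n$. If $n-m\ge\theta_q(D)$, then
$$\boxed{\kappa_q(m,n;d,D)=(D-d+1)\,n.}$$
The same equality holds in each of the following cases:
\begin{enumerate}
\item $q>D$;
\item $(q-1)(n-m)\ge m-2$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:singleton}, there is an MRD code in $\Fq^{D\times n}$ with minimum distance $d$. Adding $m-D$ zero rows gives \eqref{eq:lower}, and \eqref{eq:main} gives the opposite inequality. In case (1) we have $\theta_q(D)=0$. In case (2), either $D\le m-1$, and then $\theta_q(D)\le(m-2)/(q-1)\le n-m$, or $D=m$, and then Theorem~\ref{thm:singleton} applies.
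\end{proof}

For the remaining parameters we have the following estimate.

\begin{corollary}\label{cor:square}
For every $q$ and all $1\le d\le D\le m\le n$, we have
$$n\le\frac{\kappa_q(m,n;d,D)}{D-d+1}\le n+\left\lfloor\frac{m-1}{q}\right\rfloor.$$
\end{corollary}

\begin{proof}
The first inequality is \eqref{eq:lower}. Let $x:=\min\{\theta_q(D),\,m-D\}$. By \eqref{eq:main} and \eqref{eq:dgms}, the middle term is at most $n+x$. Adding the inequalities $(q-1)x\le D-1$ and $x\le m-D$ gives $qx\le m-1$.
\end{proof}

Theorem~\ref{thm:main} can also be sharp for weight sets with gaps.

\begin{example}
Let $e\le m$ be a divisor of $n$, let $s=\lfloor m/e\rfloor$, and let $L=\{e,2e,\ldots,se\}$. Then $g(L)=(e-1)(s-1)$. If $n-m\ge\theta_q(se)+(e-1)(s-1)$, then every code in $\Fq^{m\times n}$ whose weights are all divisible by $e$ has dimension at most $sn$. This value is attained by $\F_{q^e}^{\,s\times(n/e)}$, viewed as a space of $se\times n$ matrices over $\Fq$ and completed with zero rows.
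\end{example}

\subsection{One-weight codes}

For $s=1$, Theorem~\ref{thm:main} reads as follows.

\begin{corollary}\label{cor:oneweight}
Let $m\le n$ and let $\C$ be an $[m\times n,k,d]_q$ one-weight code. Then
$$\boxed{k\le\max\left\{n,\ m+\left\lfloor\frac{d-1}{q-1}\right\rfloor\right\}.}$$
In particular, $k\le n$ whenever $n-m\ge\theta_q(d)$. In all cases, $k\le n+\lfloor(m-1)/q\rfloor$.
\end{corollary}

\begin{example}\label{ex:binary}
Consider the binary matrices
$$\begin{pmatrix}a&0&c\\ e&a+b&0\\ 0&c+e&b\end{pmatrix},\qquad a,b,c,e\in\F_2.$$
The determinant is $ab(a+b)+ce(c+e)$, which is always zero. If $(a,b)\ne(0,0)$, exactly two diagonal entries are nonzero, and if $(c,e)\ne(0,0)$, exactly two off-diagonal entries are nonzero. Thus the nonzero entries of a nonzero matrix of this form lie neither in a single row nor in a single column. Since every $2\times2$ submatrix contains a zero, the rank cannot be $1$. We obtain a one-weight $[3\times3,4,2]_2$ code. Codes with these parameters were found by Beasley \cite{b99}.

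There is also a one-weight $[4\times5,6,3]_2$ code; see \cite{b10,dgms} and the introduction of \cite{g15}. Both codes meet the first bound of Corollary~\ref{cor:oneweight} with equality, and both satisfy $n-m=\theta_2(d)-1$ and $k=n+1$. Hence the hypothesis $n-m\ge\theta_q(D)$ of Corollary~\ref{cor:exact} cannot be replaced by $n-m\ge\theta_q(D)-1$.
\end{example}

\subsection{Infinite fields}

The last section of \cite{abn} on one-weight codes closes by asking which bounds survive over infinite fields. Theorem~\ref{thm:main} transfers to two classes of such fields.

\begin{corollary}
Let $\K$ be an algebraically closed field or an infinite algebraic extension of a finite field, and let $L\subseteq[\min\{m,n\}]$ be nonempty. A subspace of $\K^{m\times n}$ whose nonzero elements have rank in $L$ has dimension at most $|L|\cdot\max\{n,\,m+g(L)\}$.
\end{corollary}

\begin{proof}
Suppose that $\K$ is an infinite algebraic extension of a finite field. The entries of a basis of the subspace lie in a finite subfield $\Fq\subseteq\K$, which we may choose with $q>\max L$. We then apply Theorem~\ref{thm:main} to the $\Fq$-span of this basis.

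For fixed $m$, $n$ and $L$, the statement is a first-order sentence in the language of fields, and we have just proved it for the algebraic closure of every finite field. By the Lefschetz principle, it holds over every algebraically closed field.
\end{proof}

\section{Optimal codes}\label{sec:optimal}

In this section we classify the codes attaining the value in Corollary~\ref{cor:exact}, under the assumption
$$\boxed{q>D>d.}$$
We need two elementary facts about pencils of matrices.

\begin{lemma}\label{lem:pencils}
Let $q>D\ge2$, and let $\C\subseteq\Fq^{m\times n}$ be a code whose codewords have rank at most $D$.
\begin{enumerate}
\item If $\C$ contains a codeword of rank $D$, then it is spanned by such codewords.
\item Let $A\in\C$ have rank $D-1$, and put $\mW=\{x\in\Fq^m:xA=0\}$ and $\mV=\{y\in\Fq^n:Ay^\top=0\}$. For every $B\in\C$, the bilinear form $(x,y)\mapsto xBy^\top$ on $\mW\times\mV$ has rank at most $1$.
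\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A\in\C$ have rank $D$ and let $B\in\C$. Some $D\times D$ minor of $\lambda A+\mu B$ is a nonzero binary form of degree $D$. It vanishes on at most $D$ of the $q+1\ge D+2$ points of the projective line over $\Fq$. Two points where it does not vanish give two codewords of rank $D$ whose span contains $B$.

(2) Up to equivalence, $A$ has $I_{D-1}$ as its upper left block and is zero elsewhere. The matrix of the form is then the complementary lower right block of $B$. Suppose that this block has an invertible $2\times2$ submatrix $B'$. Consider the $(D+1)\times(D+1)$ minor of $\lambda A+\mu B$ on the rows and columns of $I_{D-1}$ and $B'$. It is a binary form of degree $D+1$ in which $\lambda^{D-1}\mu^2$ has coefficient $\det B'\ne0$. Since $D+1<q+1$, it does not vanish on the whole projective line. Hence some codeword has rank at least $D+1$, a contradiction.
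\end{proof}

\begin{theorem}\label{thm:classification}
Let $1\le d<D\le m\le n$ and $q>D$. Let $\C\subseteq\Fq^{m\times n}$ be a code of dimension $(D-d+1)n$ with $\Wt(\C)\subseteq\{d,\ldots,D\}$. Then $\C$, or possibly $\C^\top$ if $m=n$, is equivalent to the code obtained by adding $m-D$ zero rows to an MRD code in $\Fq^{D\times n}$ with minimum distance $d$.
\end{theorem}

\begin{proof}
Put $s=D-d+1\ge2$ and $k=sn$. It suffices to show that the column spaces of all codewords lie in a common $D$-dimensional space, possibly after transposing when $m=n$. Indeed, $\C$ is then equivalent to a code in $\Fq^{D\times n}$ completed with zero rows, and the latter is MRD with minimum distance $d$ by Theorem~\ref{thm:singleton}. We may therefore assume that $D<m$. We will repeatedly use the following consequence of Corollary~\ref{cor:exact}:
\begin{equation}\label{eq:sub}
\text{for }i\in\{1,2\},\text{ a subcode of }\C\text{ with all ranks at most }D-i\text{ has dimension at most }(s-i)n.
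\end{equation}

\smallskip

\textit{Step 1. Up to transposing when $m=n$, the subcode $\C^v$ contains a codeword of rank $D$ for every $v\in\Fq^n$.}

Suppose that $\C^v$ contains no codeword of rank $D$ for some $v$. By \eqref{eq:sub}, we have $\dim\C v^\top=k-\dim\C^v\ge n$. Hence $m=n$, the space $\C v^\top$ consists of all column vectors, $v\neq0$, and $\dim\C^v=(s-1)n$. We show that $\C_w$ contains a codeword of rank $D$ for every $w\in\Fq^m$. This is the claim for $\C^\top$.

Fix $w$. For $M\in\C^v$, the vector $wM$ lies in the hyperplane $v^\perp$. Thus
$$\dim(\C^v\cap\C_w)\ge(s-1)n-(n-1)>(s-2)n.$$
By \eqref{eq:sub}, there is a codeword $A\in\C^v\cap\C_w$ of rank $D-1$. Let $\mW$ and $\mV$ be as in Lemma~\ref{lem:pencils}(2), so that $w\in\mW$, $v\in\mV$ and $\dim\mW=m-D+1\ge2$. For $B\in\C$, the form induced by $B$ on $\mW\times\mV$ can be written as $\varphi_B\otimes\psi_B$, with $\varphi_B\in\mW^*$ and $\psi_B\in\mV^*$.

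Since $\C v^\top$ consists of all column vectors, the linear forms $\psi_B(v)\varphi_B$ exhaust $\mW^*$. Hence there are $B_1,B_2\in\C$ such that $\varphi_{B_1}$ and $\varphi_{B_2}$ are linearly independent and $\psi_{B_1},\psi_{B_2}\ne0$. A sum $\varphi\otimes\psi+\varphi'\otimes\psi'$ with $\varphi,\varphi'$ independent has rank at most $1$ only if $\psi,\psi'$ are dependent. Applying this to $B_1+B_2$, we see that $\psi_{B_1}$ and $\psi_{B_2}$ span the same line. If $\varphi_B\ne0$, then $\varphi_B$ is independent of $\varphi_{B_i}$ for some $i\in\{1,2\}$, and considering $B+B_i$ shows that $\psi_B$ lies on this line too.

It follows that the linear forms $y\mapsto wBy^\top$ on $\mV$, for $B\in\C$, span a space of dimension at most $1$. The vectors of $\Fq^n$ orthogonal to $\mV$ form the space $\rowsp(A)$, of dimension $D-1$. Therefore $\dim w\C\le D<n$ and $\dim\C_w>(s-1)n$. By \eqref{eq:sub}, the subcode $\C_w$ contains a codeword of rank $D$.

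\smallskip

\textit{Step 2. The column spaces of the codewords lie in a common $D$-dimensional space.}

Since $\theta_q(D)=0$, Theorem~\ref{thm:slices} applied to $\C^\top$ gives
\begin{equation}\label{eq:inclusion}
\C v^\top\subseteq\colsp(A)\qquad\text{for every }v\in\Fq^n\text{ and every }A\in\C^v\text{ of rank }D.
\end{equation}
By Step 1, we get $\rho(\C^\top)\le D$. We apply Proposition~\ref{prop:divisibility} to $\C^\top$, which has $n$ rows, with $L=\{d,\ldots,D\}$ and $R=D$. The bound \eqref{eq:divisibility} becomes $k\le sn$, and it holds with equality. Hence there are linearly independent vectors $v_1,\ldots,v_s\in\Fq^n$ such that the map
$$\C\longrightarrow\C v_1^\top\times\cdots\times\C v_s^\top,\qquad M\longmapsto(Mv_1^\top,\ldots,Mv_s^\top)$$
has rank $sD$. Each factor has dimension at most $D$. Thus the map is surjective and each factor has dimension exactly $D$.

Surjectivity onto the first two factors has two consequences. First, $\C(v_1+v_2)^\top=\C v_1^\top+\C v_2^\top$. This space has dimension at most $D$, so that $\C v_1^\top=\C v_2^\top=:\mY$. Second, $\C=\C^{v_1}+\C^{v_2}$. Indeed, given $M\in\C$, there is $M'\in\C^{v_1}$ with $M'v_2^\top=Mv_2^\top$, and then $M-M'\in\C^{v_2}$.

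Let $i\in\{1,2\}$. By \eqref{eq:inclusion}, every codeword of rank $D$ in $\C^{v_i}$ has column space $\mY$. By Step 1 and Lemma~\ref{lem:pencils}(1), such codewords span $\C^{v_i}$. Hence $\colsp(M)\subseteq\mY$ for every $M\in\C^{v_1}+\C^{v_2}=\C$.
\end{proof}

\begin{remark}
The hypothesis $d<D$ cannot be removed. The alternating $3\times3$ matrices form a one-weight $[3\times3,3,2]_q$ code, which is optimal for $q>2$, and whose row spaces and column spaces both span $\Fq^3$. For $d=D$, the conclusion of Theorem~\ref{thm:classification} holds when $q>d$ and $n\ge2d+1$, by a result of Gow \cite{g18}.
\end{remark}

We conclude with the questions that our methods leave open.
\begin{enumerate}
\item Let $q>2$ and $n-m<\theta_q(d)$. Does every one-weight $[m\times n,k,d]_q$ code with $m\le n$ satisfy $k\le n$? By Proposition~\ref{prop:divisibility} and the proof of Theorem~\ref{thm:main}, a counterexample must satisfy $d+k-m\le\rho(\C)\le d+\theta_q(d)$.
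\item Does equality hold in \eqref{eq:lower} for all $q$, $m$ and $n$ as soon as $d<D$?
\item Can the term $g$ be removed from Theorem~\ref{thm:main}? For $q>D$, this is the finite field case of the question left open in \cite{g18}.
\end{enumerate}

\end{document}
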